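\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A moment proof of critical value asymptotics]{A moment proof of the critical value asymptotics for the contact process on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nam, Nguyen and Sly proved that the survival threshold of the contact process on a Galton-Watson tree with a concentrated offspring law is asymptotic to the reciprocal of the mean. They obtained the same asymptotics for the short- and long-survival thresholds on the configuration model and the Erd\H{o}s-R\'enyi graph. We give short, self-contained proofs of these results under the original hypotheses. On trees, one induction on an $L^p$ norm replaces the recursive tail estimates. On random graphs, a stationarity argument reduces polynomial-time extinction to the same moment bound, so that no recursion on graphs with cycles is needed.
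\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The contact process with infection rate $\lambda$ on a graph $G$ describes an epidemic without immunity. Its state $X_t$ is the set of vertices infected at time $t$, and it has two kinds of transitions.
\begin{itemize}
\item An infected vertex recovers at rate $1$.
\item Along each edge, an infected endpoint infects the other endpoint at rate $\lambda$.
\end{itemize}
The model goes back to Harris \cite{Harris}; see \cite{Liggett} for the classical theory. On an infinite rooted graph, with only the root infected at time $0$, the extinction-survival threshold is
\[
\lambda_1(G)=\inf\{\lambda:\ \P(X_t\ne\emptyset\text{ for all }t)>0\}.
\]
Pemantle \cite{Pemantle} showed that on the $d$-regular tree this threshold is asymptotic to $1/d$.

On a Galton-Watson tree $\T\sim\GW(\xi)$ conditioned to be infinite, $\lambda_1(\T)$ is almost surely equal to a constant $\lambda_1^{\textsc{gw}}(\xi)$. Vertices of large degree can make this constant much smaller than $1/\E\xi$. It vanishes when $\xi$ has no exponential moment, by Huang and Durrett \cite{HD}, and it is positive otherwise, by Bhamidi, Nam, Nguyen and Sly \cite{BNNS}. Nam, Nguyen and Sly \cite{NNS} then showed that the asymptotics of the regular tree persist when $\xi$ is concentrated. The first purpose of this paper is to give a simpler proof of their theorem.

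\begin{theorem}[\cite{NNS}]\label{thm:tree}
Let $\xi_k$ be nonnegative integer-valued random variables with means $d_k\to\infty$. Suppose there are positive constants $\{c_\delta\}_{\delta\in(0,1]}$ such that, for all large $k$,
\begin{equation}\label{eq:conc}
\begin{aligned}
\P(\xi_k\ge(1+\delta)d_k)&\le e^{-c_\delta d_k}&&\text{for all }\delta\in(0,1),\\
\P(\xi_k\ge(1+a)d_k)&\le e^{-c_1ad_k}&&\text{for all }a\ge1.
\end{aligned}
\end{equation}
Then $\lambda_1^{\textsc{gw}}(\xi_k)\,d_k\to1$.
\end{theorem}

The difficulty is the lower bound. In \cite{NNS} it comes from propagating the tail bound $t^{-\sqrt d}(\log t)^{-2}$ for an expected excursion time through the generations of the tree, with separate arguments in three ranges of $t$. We show that a bound on one moment propagates by itself, using only the inequalities of Minkowski and Jensen.

The second result concerns the configuration model $\G(n,\mu)$ with degree distribution $\mu$. Let $\tau_{\lambda,n}$ be the extinction time when all vertices are initially infected. The short- and long-survival thresholds are
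\begin{align*}
\lambda_c^-(\mu)&=\lim_{\alpha\to\infty}\ \sup\Big\{\lambda:\ \lim_{n\to\infty}\P(\tau_{\lambda,n}\le n^\alpha)=1\Big\},\\
\lambda_c^+(\mu)&=\lim_{\beta\to0}\ \inf\Big\{\lambda:\ \lim_{n\to\infty}\P(\tau_{\lambda,n}\ge e^{\beta n})=1\Big\}.
\end{align*}
Write $\widetilde\mu(j-1)=j\mu(j)/\sum_ii\mu(i)$, $j\ge1$, for the size-biased distribution.

\begin{theorem}[\cite{NNS}]\label{thm:graph}
Let $\mu_k$ be degree distributions such that $\xi_k\sim\widetilde\mu_k$ satisfy the hypotheses of Theorem \ref{thm:tree}. Then $\lambda_c^-(\mu_k)\,d_k\to1$ and $\lambda_c^+(\mu_k)\,d_k\to1$.
\end{theorem}

\begin{corollary}[\cite{NNS}]\label{cor:ER}
The corresponding thresholds of the Erd\H{o}s-R\'enyi graph $\G_{\textsc{er}}(n,d/n)$ satisfy $\lambda^\pm_{\textsc{er}}(d)\,d\to1$ as $d\to\infty$.
\end{corollary}

For the lower bound in Theorem \ref{thm:graph}, the proof in \cite{NNS} adds a second tail induction, for infections at deep leaves. It then extends both inductions to several families of Galton-Watson graphs with a cycle. Here the moment bound used for Theorem \ref{thm:tree} is the only induction, and cycles are handled by the deterministic Proposition \ref{prop:criterion}.

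The recursive method of \cite{BNNS} has since been developed for small infection rates by Nguyen and Sly \cite{NS}, and by Komj\'athy, Seiler and Valesin \cite{KSV}. Jahnel, L\"uchtrath and M\"onch \cite{JLM} proved for general sparse graphs that extinction takes subexponential time below the threshold of the local limit. Their result does not estimate that threshold or give a polynomial bound.

\begin{remark}
The paper \cite{NNS} also proves that $\lambda_c^+(\mu)\le\lambda_1^{\textsc{gw}}(\widetilde\mu)$ for each fixed $\mu$, together with a version for one initial infection. We neither use nor reprove those two results. The asymptotic upper bound in Theorem \ref{thm:graph} follows directly from edge expansion.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The contact process and occupation times}

Graphs may have loops and parallel edges, and each edge transmits separately. We use the graphical representation \cite{Liggett}. Each vertex carries recovery marks at rate $1$, each directed edge carries arrows at rate $\lambda$, and infection travels forward in time along arrows while avoiding marks. In this coupling the process $X^A_t$ started from $A$ increases with the graph, and $X_t^{A\cup B}=X_t^A\cup X_t^B$.

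Let $H$ be a finite graph and let $\Omega_H$ be the generator of the contact process on $H$. Given weights $\phi(v)\ge0$, put $\phi(A)=\sum_{v\in A}\phi(v)$. The \emph{occupation function}
\[
F(A)=\E\int_0^\infty\phi(X_t^A)\,dt
\]
is finite and increasing. By the Markov property and additivity,
\begin{equation}\label{eq:F}
\Omega_HF=-\phi,\qquad F(A\cup\{v\})\le F(A)+F(\{v\}).
\end{equation}

If an irreducible finite Markov chain $(Y_t)$ has generator $\Omega$ and stationary law $\pi$, then $\pi(\Omega f)=0$ for every $f$. We also need the standard cycle formula.

\begin{lemma}\label{lem:cycle}
Let $\sigma$ be a stopping time of finite mean, possibly involving independent randomness, with $Y_\sigma=Y_0$. Then $\nu(x)=\E\int_0^\sigma\one\{Y_t=x\}\,dt$ is a multiple of $\pi$.
\end{lemma}

\begin{proof}
By Dynkin's formula, $\nu(\Omega f)=\E[f(Y_\sigma)-f(Y_0)]=0$ for every $f$. So $\nu$ is invariant.
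\end{proof}

\subsection{Random graphs}

Given degrees $D_1,\dots,D_n$ with even sum $L$, the configuration model attaches $D_i$ half-edges to vertex $i$ and pairs the $L$ half-edges uniformly at random. In $\G(n,\mu)$ the degrees are i.i.d.\ with law $\mu$, conditioned on $L$ being even. This event has probability bounded away from zero along the $n$ for which it is possible. Hence, for every $\mu$-integrable $g$,
\begin{equation}\label{eq:lln}
\frac1n\sum_{i=1}^ng(D_i)\longrightarrow\mu(g)\quad\text{in probability.}
\end{equation}
We will mostly work with given degrees such that $L=\Theta(n)$. Our error terms are uniform over the degree sequences considered, as long as $L/n$ stays in a compact subset of $(0,\infty)$.

\subsection{Notations and exponential moments}

We write $\T^l$ for the tree $\T$ truncated at depth $l$, and $\|Z\|_p=(\E|Z|^p)^{1/p}$. The ball $B_G(v,r)$, $r\ge1$, is the subgraph consisting of $v$ and all edges with an endpoint at distance less than $r$ from $v$. It is rooted at $v$. Loops and pairs of parallel edges count as cycles. The abbreviation \textsf{whp} means with probability tending to $1$ as $n\to\infty$.

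Call a nonnegative integer-valued variable $\xi$ \emph{$b$-concentrated} if $\E e^{\xi/\sqrt b}\le e^{\sqrt b}$. Condition \eqref{eq:conc} enters only through the following lemma.

\begin{lemma}\label{lem:exp}
\textup{(a)} If $\xi$ is $b$-concentrated, $b\ge16$ and $p=b^{1/4}$, then
\begin{equation}\label{eq:norms}
\|\xi\|_p\le b\qquad\text{and}\qquad\|e^{t\xi/b}\|_p\le e^t\quad\text{for }0\le t\le b^{1/4}.
\end{equation}
\textup{(b)} Under the hypotheses of Theorem \ref{thm:tree}, fix $\ep\in(0,1)$ and let $b_k=(1+\ep)d_k$. Then
\[
\E e^{\xi_k/\sqrt{b_k}}=o\big(e^{\sqrt{b_k}}\big).
\]
Moreover, $\xi_k/d_k\to1$ in probability.
\end{lemma}

\begin{proof}
(a) The second bound is Jensen's inequality for $x\mapsto x^{tp/\sqrt b}$, which is concave. The first follows by taking $t=1$, since $\xi/b\le e^{\xi/b-1}$.

(b) Drop the index $k$, and put $s=1/\sqrt b$ and $\delta=\ep/2$. By \eqref{eq:conc},
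\[
\E e^{s\xi}\le e^{s(1+\delta)d}+e^{2sd-c_\delta d}+\sum_{a=1}^\infty e^{(a+2)sd-c_1ad}.
\]
The first term equals $e^{\sqrt b-\delta sd}$, and $sd\to\infty$. The other two tend to zero because $s\to0$. This proves the first claim. By (a), it implies $\operatorname{Var}(\xi_k/d_k)\le(1+\ep)^2-1$ for large $k$, and $\ep$ is arbitrary.
\end{proof}

\section{Main concepts and ideas}\label{sec:ideas}

\subsection{Excursion weights and the lower bound of Theorem \ref{thm:tree}}

Let $T$ be a finite tree with root $\rho$. The \emph{root-added process} of \cite{BNNS} is the contact process on $T$ in which $\rho$ is also infected at rate $\lambda$ by a permanently infected parent. It is an irreducible chain on the subsets of $T$. We attach one number to it.

\begin{definition}[Excursion weight]
Fix $\theta\in[1,2]$ and let $\phi_T(A)=\sum_{v\in A}\theta^{\operatorname{dist}(\rho,v)}$. Start the root-added process $(X_t)$ from $\{\rho\}$ and let $\tau$ be its hitting time of $\emptyset$. The \emph{excursion weight} of $T$ is
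\[
W(T)=\E\int_0^\tau\phi_T(X_t)\,dt.
\]
The expectation is over the process only, so $W$ is a function of the tree.
\end{definition}

Geometric weights are a classical device on trees \cite{Pemantle,Liggett}. With $\theta>1$, a bound on $W(T)$ controls both the length of an excursion and the chance that it goes deep.

As in \cite[Section 4.1]{NNS}, we compare a tree with its subtrees in two ways. One bound is a product $\Pi$ over the subtrees, following \cite{BNNS}. It is always finite, but it loses a constant factor in $\lambda$. The other has a linear main term $y$ with the correct slope. Together they give
\[
W\le y+\min\{\Pi,\,2\lambda\Pi^2\}.
\]
The new observation is that the last term is small in $L^p$ for $p\ge2$. If no subtree has large weight, it gains the factor $\lambda$. A subtree of large weight enters $\Pi$ with a factor $\lambda$, and there are about $d$ candidates for it. Its contribution to the $L^p$ norm is therefore of order $\lambda d^{1/p}$. This is of order one for $p=1$, but tends to zero for $p\ge2$.

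\subsection{Cycles and the lower bound of Theorem \ref{thm:graph}}

Balls of small logarithmic radius in the configuration model contain at most one cycle \cite{LS,BNNS}. We delete an edge of that cycle. The deleted edge can do no more harm than permanently infected parents attached to its two endpoints. So we run \emph{independent} root-added processes on three trees, rooted at these endpoints and at the center of the ball. Their union grows at least as fast as the contact process on $G$, except at the last level of the trees. Stationarity turns this comparison into a bound on the occupation function of $G$.

\subsection{The upper bounds}

On trees we use the branching process of \cite[Section 7]{NNS}. On random graphs we compare the number of infected vertices with a biased walk by means of edge expansion. This method is due to Ganesh, Massouli\'e and Towsley \cite{GMT}, and Cator and Don \cite{CD} developed it for sparse random graphs.

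\subsection{Organization of the article}

Section \ref{sec:trees} proves the moment bound and the lower bound of Theorem \ref{thm:tree}. Section \ref{sec:short} proves short survival on random graphs. Section \ref{sec:super} gives the upper bounds and completes the proofs.

\section{Excursion weights on trees}\label{sec:trees}

\subsection{Deterministic recursions}

Let $\pi_T$ be the stationary law of the root-added process on $T$, and set
\[
q(T)=\pi_T(\{\emptyset\}),\qquad m(T)=\pi_T(\phi_T).
\]
Apply Lemma \ref{lem:cycle} to a cycle from $\emptyset$ to $\emptyset$. It spends mean time $1/\lambda$ at $\emptyset$, so $W(T)=m(T)/(\lambda q(T))$. Also $1-q(T)\le m(T)$, because $\phi_T\ge1$ on nonempty sets. Thus
\begin{equation}\label{eq:mq}
\frac{m(T)}{q(T)}=\lambda W(T),\qquad\frac1{q(T)}\le1+\lambda W(T).
\end{equation}

By the graphical representation, $W$ can only decrease on passing to a subtree with the same root. In the same way, the ordinary contact process on $T$ started from $\rho$ is contained in the root-added one, and so is extinct by time $\tau$. Hence its occupation function, with weight $\phi_T$, satisfies
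\begin{equation}\label{eq:FW}
F(\{\rho\})\le W(T).
\end{equation}

Let $v_1,\dots,v_D$ be the children of $\rho$, let $T_i$ be the subtree rooted at $v_i$, and write $W_i=W(T_i)$.

\begin{proposition}\label{prop:rec}
Put $y=1+\theta\lambda\sum_iW_i$ and $\Pi=\prod_i(1+3\lambda W_i)$. Then $W=W(T)$ satisfies
\[
W\le\Pi\qquad\text{and}\qquad W\le y\,(1+2\lambda W).
\]
Since $y\le\Pi$, it follows that
\begin{equation}\label{eq:key}
W\le y+\min\{\Pi,\,2\lambda\Pi^2\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The product bound.} Let $(X_t)$ be the root-added process on $T$ started from $\{\rho\}$. If we ignore the recovery marks at $\rho$, the rest of the tree carries a process $(Y_t)$ consisting of independent root-added processes on the $T_i$, started from $\emptyset$. We have $X_t\subset Y_t\cup\{\rho\}$.

Let $\sigma$ be the first recovery mark at $\rho$ that occurs while $Y_t=\emptyset$. Then $X_\sigma=\emptyset$, so $\tau\le\sigma$. The time that $Y$ spends at $\emptyset$ before $\sigma$ is exponential with mean $1$. Lemma \ref{lem:cycle} and \eqref{eq:mq} give
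\[
W\le\E\int_0^\sigma\phi_T(Y_t\cup\{\rho\})\,dt=\frac{1+\theta\sum_im(T_i)}{\prod_iq(T_i)}\le\prod_i\frac{1+\theta m(T_i)}{q(T_i)}\le\prod_i\big(1+(1+\theta)\lambda W_i\big)\le\Pi.
\]

\emph{The linear bound.} Let $\Omega$ be the generator of the root-added process on $T$. Write $m=m(T)$ and $q=q(T)$, and let $z$ be the stationary probability that $\rho$ is infected. The root recovers at rate $1$, and in state $A$ it is infected at rate at most $\lambda(1+|A|)$. Balancing these rates gives $z\le\lambda(1+m)$.

Let $F$ be the occupation function of the forest $T\setminus\{\rho\}$ with weight $\phi_T$, and put $f(A)=F(A\setminus\{\rho\})$. By \eqref{eq:FW}, $F(\{v_i\})\le\theta W_i$. The only transitions in the forest not accounted for by its own generator are infections of the $v_i$ by $\rho$. So \eqref{eq:F} gives
\[
\Omega f(A)\le-\phi_T(A\setminus\{\rho\})+\one\{\rho\in A\}\,\theta\lambda\sum_iW_i.
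\]
Averaging under $\pi_T$ yields $0\le-(m-z)+z(y-1)$. Therefore $m\le yz\le\lambda y(1+m)$. Divide by $\lambda q$ and use \eqref{eq:mq} to get $W\le y(1+2\lambda W)$.
\end{proof}

\subsection{Recursive moment estimate for Galton-Watson trees}

From here to the end of Section \ref{sec:short}, we fix $\ep\in(0,\frac12]$ and, for a large parameter $b$, set
\begin{equation}\label{eq:param}
\theta=\frac1{1-\ep},\qquad\lambda=\frac{(1-\ep)^2}{b},\qquad p=b^{1/4},\qquad M=\frac2\ep.
\end{equation}

\begin{theorem}\label{thm:moment}
If $b$ is large enough in terms of $\ep$, then for every $b$-concentrated $\xi$ the tree $\T\sim\GW(\xi)$ satisfies
\[
\|W(\T^l)\|_p\le M\qquad\text{for all }l\ge0.
\]
\end{theorem}

\begin{proof}
We may assume $p\ge9M$, and we use induction on $l$. A single vertex has $W=1$. Suppose the bound holds for $l$, and apply Proposition \ref{prop:rec} to $\T^{l+1}$, with $a_i=3\lambda W_i$. If all $a_i\le1$, then $\Pi^2\le\prod_i(1+3a_i)$. If some $a_j>1$, then $\Pi\le2a_j\prod_{i\ne j}(1+a_i)$. So \eqref{eq:key} implies
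\begin{equation}\label{eq:three}
W\le y+2\lambda\prod_i(1+3a_i)+2\max_j\,a_j\prod_{i\ne j}(1+a_i),
\end{equation}
where an empty maximum is zero.

Condition on the number $D$ of children of the root. The $a_i$ are then independent with $\|a_i\|_p\le3M/b$. We use Minkowski's inequality for sums and independence for products, and we bound the $p$-th power of the maximum by the sum of the $p$-th powers. The three terms in \eqref{eq:three} have conditional $L^p$ norms at most
\[
1+\theta\lambda MD,\qquad\frac2b\,e^{9MD/b},\qquad\frac{6M}b\,D^{1/p}e^{3MD/b}.
\]
Since $D^{1/p}\le\sqrt D\le\sqrt b\,e^{D/b}$, the last two add up to at most $8Mb^{-1/2}e^{9MD/b}$. Now take the $L^p$ norm over $D$. By \eqref{eq:norms} and $\theta\lambda b=1-\ep$,
\[
\|W(\T^{l+1})\|_p\le1+(1-\ep)M+\frac{8Me^{9M}}{\sqrt b}=M-1+\frac{8Me^{9M}}{\sqrt b}.
\]
This is at most $M$ once $\sqrt b\ge8Me^{9M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}: the lower bound]
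Take $b=(1+\ep)d_k$. By Lemma \ref{lem:exp}, Theorem \ref{thm:moment} applies to $\xi_k$ for large $k$. The contact processes on $\T^l$ started from the root increase to the contact process $(X_t)$ on $\T$. By \eqref{eq:FW} and monotone convergence, averaging over both the tree and the process,
\[
\E\int_0^\infty|X_t|\,dt\le\sup_l\E W(\T^l)\le M.
\]
So the process dies out almost surely, and $\lambda_1^{\textsc{gw}}(\xi_k)\,d_k\ge(1-\ep)^2/(1+\ep)$. Let $\ep\to0$.
\end{proof}

\section{Short survival on random graphs}\label{sec:short}

We keep the parameters \eqref{eq:param} and prove the following statement for given degrees.

\begin{theorem}\label{thm:short}
Let $b$ be large enough in terms of $\ep$. Consider the configuration model on degrees with $L=\Theta(n)$ and
\begin{equation}\label{eq:deg}
\frac2L\sum_iD_i\,e^{D_i/\sqrt b}\le e^{\sqrt b}.
\end{equation}
Then $\tau_{\lambda,n}\le n^2$ \textsf{whp}.
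\end{theorem}

\subsection{A deterministic criterion}

Like the block decomposition in \cite[Section 6.3]{NNS}, the next proposition passes from balls to the whole graph by showing that little infection leaves a ball. This is the familiar principle behind finite-size criteria such as \cite{Simon}. Its point is that only weights of trees appear.

\begin{proposition}\label{prop:criterion}
Let $G$ have $n$ vertices and maximal degree $\Delta$. Suppose that the integer $r\ge1$ and the number $K\ge1$ satisfy $24K^3\Delta\le\theta^r$, and that the following hold.
\begin{enumerate}
\item[(i)] Every ball $B_G(v,2r)$ contains at most one cycle.
\item[(ii)] If $H$ is $G$, or $G$ with one edge deleted, and $B_H(u,r)$ is a tree, then $W(B_H(u,r))\le K$.
\end{enumerate}
Then the expected extinction time on $G$, from all vertices infected, is at most $24K^3n$.
\end{proposition}

\begin{proof}
Let $F$ be the occupation function of $G$ with weight $\phi(A)=|A|$. Choose $v$ to maximize $F(\{v\})$, and call the maximum $N$. The expected extinction time is at most $F(V(G))\le nN$, so it suffices to prove $N\le24K^3$.

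If $B_G(v,r)$ is a tree, put $H=G$ and $R=\{v\}$. Otherwise choose an edge $e$ on the cycle in $B_G(v,r)$, put $H=G-e$, and let $R$ consist of $v$ and the endpoints of $e$. In both cases $T_u=B_H(u,r)$ is a tree for every $u\in R$. Indeed, in the second case it lies in $B_G(v,2r)-e$, which has no cycle by (i). By (ii), $W(T_u)\le K$.

Run independent root-added processes $Y^u$ on the trees $T_u$, $u\in R$, and let $\Omega$ be their joint generator. Put
\[
A=\bigcup_{u\in R}Y^u,\qquad\Phi=\sum_{u\in R}\phi_{T_u}(Y^u).
\]
Let $A^\partial$ be the set of vertices that, for some $u$, belong to $Y^u$ and have depth $r$ in $T_u$. Then $|A|\le\Phi$ and $|A^\partial|\le\theta^{-r}\Phi$.

Each transition changes $A$ by at most one vertex. We compare the rates with those of the contact process on $G$.
\begin{itemize}
\item A vertex leaves $A$ at rate at most $1$.
\item Each edge of $G$ from $x\in A\setminus A^\partial$ to $w\notin A$ contributes $\lambda$ to the rate at which $w$ enters $A$. If the edge is $e$, then $w\in R$, and the added parent of $T_w$ supplies this rate. Otherwise choose $u$ with $x\in Y^u$. Since $x$ has depth less than $r$ in $T_u$, the edge belongs to $T_u$.
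\end{itemize}
At most $\Delta|A^\partial|$ edges leaving $A$ are not counted here, and by \eqref{eq:F} each contributes at most $\lambda N$ to $\Omega_GF(A)$. Since $F$ is increasing, the function $f=F(A)$ of the joint state satisfies
\[
\Omega f\ge\Omega_GF(A)-\lambda\Delta N|A^\partial|\ge-(1+\Delta\theta^{-r}N)\,\Phi,
\]
where we used $\Omega_GF(A)=-|A|$ and $\lambda\le1$. When $A=\emptyset$ we have $\Phi=0$, and the added parent of $T_v$ gives the better bound $\Omega f\ge\lambda N$.

Averaging under the product stationary law, we obtain
\[
\lambda N\prod_{u\in R}q(T_u)\le(1+\Delta\theta^{-r}N)\sum_{u\in R}m(T_u).
\]
By \eqref{eq:mq}, $m(T_u)\le\lambda Kq(T_u)$ and $1/q(T_u)\le2K$. As $|R|\le3$, this gives
\[
N\le12K^3(1+\Delta\theta^{-r}N)\le12K^3+N/2.\qedhere
\]
\end{proof}

\subsection{Coupling the local neighborhoods}

\begin{proof}[Proof of Theorem \ref{thm:short}]
We check the hypotheses of Proposition \ref{prop:criterion} with
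\[
r=\Big\lfloor\frac{\log n}{20\log b}\Big\rfloor,\qquad K=n^{3/p}.
\]
Take $b$ so large that Theorem \ref{thm:moment} applies, $p\ge30$, and $9/p<\log\theta/(20\log b)$. By \eqref{eq:deg}, $\Delta=O(\log n)$. Hence $24K^3\Delta\le\theta^r$ for large $n$.

Define an offspring law by
\[
\P(\xi\ge j)=\min\Big\{1,\ \frac2L\sum_iD_i\one\{D_i\ge j\}\Big\},\qquad j\ge1.
\]
Summation by parts and \eqref{eq:deg} show that $\xi$ is $b$-concentrated.

Let $H$ be either $G$, or $G$ without the edge containing a prescribed half-edge $h$. There are $L+1$ such choices. Pick a root $u$ with probability $D_u/L$, and explore $B_H(u,2r)$ by breadth-first search. Each step reveals the partner of an unpaired half-edge, other than $h$, at a discovered vertex of depth less than $2r$. If the partner is $h$, the edge is discarded. Otherwise the partner either belongs to a new vertex, which becomes a child in the search tree, or to a discovered vertex, in which case we call the step a \emph{collision}.

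During the first $n^{1/5}$ steps the partner is uniform among at least $L/2$ half-edges. So, given the past, a step finds a new vertex of degree at least $j$ with probability at most $\P(\xi\ge j)$. The degree of the root is also dominated by $\xi$. We can therefore couple these steps with $\T\sim\GW(\xi)$ so that the search tree is a rooted subtree of $\T$, and the degree of each discovered vertex is at most its number of children in $\T$.

On the event $\mathcal E=\{|\T^{2r+1}|\le n^{1/5}\}$ the discovered vertices carry fewer than $n^{1/5}$ half-edges, so the whole search is covered by the coupling. By Minkowski's inequality and \eqref{eq:norms}, the size of generation $j$ of $\T$ has $L^p$ norm at most $b^j$. Thus $|\T^{2r+1}|$ has $L^p$ norm at most $2b^{2r+1}\le2bn^{1/10}$, and
\[
\P(\mathcal E^c)\le(2b)^pn^{-p/10}=O(n^{-3}).
\]

\emph{Condition} (i). Take $H=G$. A ball with more than one cycle requires two collisions. While the discovered vertices carry at most $n^{1/5}$ half-edges, each step is a collision with conditional probability at most $2n^{1/5}/L$. So (i) fails at the random root with probability at most
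\[
\P(\mathcal E^c)+n^{2/5}\big(2n^{1/5}/L\big)^2=O(n^{-6/5}).
\]

\emph{Condition} (ii). If $\mathcal E$ occurs and $B_H(u,r)$ is a tree, then it is a rooted subtree of $\T^r$, so its weight is at most $W(\T^r)$. By Theorem \ref{thm:moment}, (ii) fails for $H$ at the random root with probability at most
\[
\P(\mathcal E^c)+(M/K)^p=O(n^{-3}).
\]

Both conditions are trivial at isolated vertices, and every other vertex is picked with probability at least $1/L$. By a union bound, (i) or (ii) fails somewhere with probability at most $L\cdot O(n^{-6/5})+L(L+1)\cdot O(n^{-3})=o(1)$. Hence \textsf{whp} the expected extinction time given the graph is at most $24n^{1+9/p}=o(n^2)$. Markov's inequality finishes the proof.
\end{proof}

\section{The supercritical phase}\label{sec:super}

\subsection{Survival on trees}

\begin{proof}[Proof of Theorem \ref{thm:tree}: the upper bound]
We show that $\lambda_1^{\textsc{gw}}(\xi)\le1/(d-1)$ whenever $d=\E\xi\in(1,\infty)$. Let $\lambda>1/(d-1)$, and say that the root is \emph{born} at time $0$. If $v$ is born at time $t$, then a child of $v$ is born at the first arrow to it from $v$ after $t$, provided this arrow precedes the first recovery mark at $v$ after $t$. Every vertex is infected at its birth time.

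The born vertices form a Galton-Watson tree with mean offspring $d\lambda/(1+\lambda)>1$, which is infinite with positive probability. The expected number of births by time $t$ is at most $\sum_j(\lambda dt)^j/j!<\infty$. So when this tree is infinite, the birth times are almost surely unbounded and the infection survives.
\end{proof}

\subsection{Long survival on random graphs}

\begin{proposition}\label{prop:long}
Fix $\delta\in(0,\frac1{10})$ and $d\ge32\delta^{-4}$, and let $\lambda=1/((1-6\delta)d)$. Consider the configuration model on degrees with $L=\Theta(n)$ such that the set $U=\{i:D_i\ge(1-\delta)d\}$ satisfies
\begin{equation}\label{eq:U}
d\,|U|\ge(1-\delta)L.
\end{equation}
Then there is $\beta>0$ such that $\tau_{\lambda,n}\ge e^{\beta n}$ \textsf{whp}.
\end{proposition}

\begin{proof}
Write $n'=|U|$, which is $\Theta(n)$. Fix $A\subset U$ with $\delta n'/2\le|A|\le\delta n'$, and let $\partial(A)$ be the number of edges between $A$ and $U\setminus A$. Two given half-edges are paired with probability $1/(L-1)$, so by \eqref{eq:U},
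\[
\E\,\partial(A)\ge\frac{(1-\delta)^2d^2\,|A|\,(n'-|A|)}{L}\ge(1-\delta)^4d\,|A|.
\]
Re-matching two pairs changes $\partial(A)$ by at most $2$. Revealing the $L/2$ pairs one at a time therefore gives a martingale with increments at most $2$; compare \cite[Theorem 2.19]{Wormald}. By the Azuma-Hoeffding inequality and \eqref{eq:U},
\[
\P\big(\partial(A)<(1-5\delta)d\,|A|\big)\le\exp\Big(-\frac{(\delta d|A|)^2}{4L}\Big)\le\exp\Big(-\frac{\delta^4dn'}{32}\Big)\le e^{-n'}.
\]
There are at most $2^{n'}$ sets $A$. So \textsf{whp} all of them satisfy $\lambda\,\partial(A)\ge\gamma|A|$, where $\gamma=(1-5\delta)/(1-6\delta)>1$.

Fix such a graph. Let $(X_t)$ be the contact process on the subgraph induced by $U$, started from $U$, and let $\Omega$ be its generator. For $f(A)=\gamma^{-|A|}$,
\[
\Omega f(A)=(\gamma-1)f(A)\big(|A|-\lambda\,\partial(A)/\gamma\big).
\]
This is nonpositive when $\delta n'/2\le|A|\le\delta n'$, and at most $n'\gamma^{1-\delta n'}$ for larger $A$. Let $\sigma$ be the first time that $|X_t|<\delta n'/2$. Dynkin's formula at time $\sigma\wedge t$ gives
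\[
\gamma^{-\delta n'/2}\,\P(\sigma\le t)\le\gamma^{-n'}+t\,n'\gamma^{1-\delta n'}.
\]
For $t=\gamma^{\delta n'/4}$ this shows $\P(\sigma\le t)\to0$. By monotonicity, the process on the whole graph survives at least until $\sigma$.
\end{proof}

\subsection{Finishing the proofs of Theorem \ref{thm:graph} and Corollary \ref{cor:ER}}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Fix $\ep\in(0,\frac12]$ and $\delta\in(0,\frac1{10})$, and let $d=d_k$ and $b=(1+\ep)d_k$. By \eqref{eq:lln}, $L/n$ converges in probability to the mean of $\mu_k$, and
\[
\frac1L\sum_iD_ie^{D_i/\sqrt b}\longrightarrow\E e^{(\xi_k+1)/\sqrt b},\qquad
\frac{d\,|U|}L\longrightarrow\E\Big[\frac d{\xi_k+1};\ \xi_k+1\ge(1-\delta)d\Big]
\]
in probability as $n\to\infty$. As $k\to\infty$, the first limit is $o(e^{\sqrt b})$ by Lemma \ref{lem:exp}(b). The second tends to $1$, by the same lemma and bounded convergence. So for each large $k$, both \eqref{eq:deg} and \eqref{eq:U} hold \textsf{whp}. Theorem \ref{thm:short} and Proposition \ref{prop:long} now give
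\[
\frac{(1-\ep)^2}{1+\ep}\le\lambda_c^-(\mu_k)\,d_k\le\lambda_c^+(\mu_k)\,d_k\le\frac1{1-6\delta},
\]
where the middle inequality is monotonicity in $\lambda$. Let $\ep,\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ER}]
The law $\mu=\operatorname{Pois}(d)$ has $\widetilde\mu=\mu$, and it satisfies \eqref{eq:conc} with $c_\delta=\delta^2/3$ by the Chernoff bound. In $\G_{\textsc{er}}(n,d/n)$, the degrees of two given vertices converge to independent $\operatorname{Pois}(d)$ variables, and each of their exponential moments is bounded in $n$. By Chebyshev's inequality, \eqref{eq:lln} holds for every $g$ of at most exponential growth. Thus for large $d$ the degrees satisfy the hypotheses of Theorem \ref{thm:short} and Proposition \ref{prop:long} \textsf{whp}, and also $\sum_iD_i^2=O(L)$.

Given its degrees, the Erd\H{o}s-R\'enyi graph is the configuration model conditioned to be simple. Janson \cite[Theorem 1.1]{Janson} proved that the probability of being simple stays bounded away from zero if $L\to\infty$ and $\sum_iD_i^2=O(L)$. So both \textsf{whp} conclusions survive the conditioning, and we conclude as above.
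\end{proof}

\end{document}
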